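# The Brauer group of a quasi-triangular Hopf algebra with the Chevalley property

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 16T05, 18M15, 16K50.*

**Abstract.** Let $(H,\mathcal R)$ be a finite dimensional quasi-triangular Hopf algebra, over any field $K$ of characteristic zero, whose Jacobson radical is a Hopf ideal. We classify the module categories of these Hopf algebras and compute $\mathrm{BM}(K,H,\mathcal R)$ in terms of the semisimple quotient $(H_0,\mathcal R_0)$. It is an extension of an explicit linear group $J$ by $\mathrm{BM}(K,H_0,\mathcal R_0)$. The group $J$ is a semidirect product of a classical group and a two-step nilpotent group. Every Azumaya algebra is Brauer equivalent to the product of an $H_0$-Azumaya algebra and a Clifford algebra, and the group law is given by a cocycle of Maslov type. When $\mathcal R$ comes from $H_0$, the group $J$ is the group of Galois objects in Beattie's sequence. In general $J$ is not abelian and the sequence does not split.

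## 1. Introduction

**1.1** Van Oystaeyen and Zhang attached a Brauer group $\mathrm{Br}(\mathcal C)$ to every braided monoidal category [VZ1]. For the modules over a quasi-triangular Hopf algebra $(H,\mathcal R)$ it is denoted by $\mathrm{BM}(K,H,\mathcal R)$. The first non-semisimple case to be computed was Sweedler's Hopf algebra, where the answer is the product of the Brauer-Wall group $\mathrm{BW}(K)$ and $(K,+)$ [VZ2]. Similar decompositions were found for Radford's Hopf algebras [CC1], for $E(n)$ with a triangular structure [CC2], and for modified supergroup algebras [Ca].

**1.2** Cuadra and Femić explained these results in [CF]. Each of these Hopf algebras is a Radford biproduct $B\times H_0$ with an $\mathcal R$-matrix that can be taken in $H_0\otimes H_0$. A braided version of Beattie's sequence [Be] then identifies the extra factor with the group of $B$-Galois objects.

The assumption on $\mathcal R$ is essential there, because it makes the forgetful functor to $H_0$-modules braided. It already fails for most $\mathcal R$-matrices of $E(n)$ [PV], for which [CC2] gives a partial description of the Brauer group. The general descriptions by quantum commutative Galois objects [Zh], or by autoequivalences of the center [DN], replace the Brauer group with another group that is hard to compute. The latter was computed for the double of $E(n)$ over an algebraically closed field in [BN1].

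**1.3** We remove the assumption on $\mathcal R$, and we do not assume that $H$ is a biproduct. Let $K$ be a field of characteristic zero and $\mathcal D$ a braided finite tensor category over $K$, with unit $I$ and braiding $\Phi$. Let $V\in\mathcal D$ be a transparent object with finite symmetric algebra $S(V)$, and let $r:I\to V\otimes V$ be symmetric. The $S(V)$-modules in $\mathcal D$ form a braided category $\mathcal C(\mathcal D,V,r)$ with braiding $\Phi\circ\exp(r/2)$. Put

$$J(V,r)=\{\,b:V\otimes V\to I\ \mid\ b+b^t+b\,r\,b^t=0\,\},\qquad b\circ b'=b+b'+b\,r\,b'.$$

Our first main result is:

**Theorem 1.1.** *Let $\mathcal C=\mathcal C(\mathcal D,V,r)$ and assume that $\mathrm{Ext}^1_{\mathcal D}(V,I)=0$. There is an exact sequence of groups*

$$1\longrightarrow \mathrm{Br}(\mathcal D)\longrightarrow \mathrm{Br}(\mathcal C)\stackrel{\Upsilon}{\longrightarrow}J(V,r)\longrightarrow 1 .$$

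*Each $b\in J(V,r)$ is the image of an explicit Clifford algebra $A_b$, whose class commutes with $\mathrm{Br}(\mathcal D)$. Moreover $[A_b][A_{b'}]=c(b,b')[A_{b\circ b'}]$, where $c(b,b')\in\mathrm{Br}(\mathcal D)$ is the class of the Clifford algebra of the form* (4.4).

The category $\mathcal D$ need not be semisimple.

**1.4** A Hopf algebra has the *Chevalley property* if its Jacobson radical is a Hopf ideal. Our second main result shows that Theorem 1.1 applies to all quasi-triangular Hopf algebras of this kind.

**Theorem 1.2.** *Let $(H,\mathcal R)$ be a finite dimensional quasi-triangular Hopf algebra over $K$ with the Chevalley property, and $(H_0,\mathcal R_0)$ its maximal semisimple quotient. Then ${}_H\mathcal M$ is braided equivalent to $\mathcal C({}_{H_0}\mathcal M,V,r)$ for some $V$ and $r$. The triple $({}_{H_0}\mathcal M,V,r)$ is determined up to equivalence by ${}_H\mathcal M$.*

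Over an algebraically closed field, the triangular case is in [AEG], and the case of duals of pointed Hopf algebras is in [BN2].

**Corollary 1.3.** *For $(H,\mathcal R)$ as above there is an exact sequence*

$$1\longrightarrow \mathrm{BM}(K,H_0,\mathcal R_0)\longrightarrow \mathrm{BM}(K,H,\mathcal R)\longrightarrow J(V,r)\longrightarrow 1,$$

*and $J(V,r)$ is the semidirect product of the isometry group of the non-degenerate part of $r$ and a nilpotent group of class at most two.*

This covers every $\mathcal R$-matrix on every finite dimensional Radford biproduct of a connected graded Hopf algebra with a semisimple one. It also covers all triangular Hopf algebras, since they have the Chevalley property [EG].

**1.5** As in [Be] and [CC2], the invariant $\Upsilon(A)$ comes from a Skolem-Noether argument. In place of the forgetful functor, we apply this argument inside $\mathcal C$, where the braiding contributes a correction term. The passage from an isometry to a bilinear form on a quotient of $V$ follows an idea of Wall [Wa], and the cocycle $c$ is modelled on the Maslov index [LV]. Clifford and Weyl algebras as Azumaya algebras in symmetric tensor categories are studied in [Et].

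We do not determine the Brauer group of an arbitrary quasi-triangular Hopf algebra. In particular, the sequence says nothing about a non-semisimple factorizable one, since then $V=0$. See Problem 6.1.

**1.6** Section 2 fixes the notation and Section 3 describes $J(V,r)$. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 contains examples.

## 2. Preliminaries

Throughout, $K$ has characteristic zero and tensor categories are finite, with $\mathrm{End}(I)=K$.

**2.1 Azumaya algebras.** Let $A$ be a nonzero algebra in a braided tensor category $\mathcal C$, with opposite algebra $\overline A$. Two-sided multiplication defines algebra morphisms $F$ from $A\otimes\overline A$ and $G$ from $\overline A\otimes A$ to the algebras of operators acting on $A$ from the left and from the right, respectively. The algebra is *Azumaya* if both are isomorphisms. The group $\mathrm{Br}(\mathcal C)$ consists of Azumaya algebras modulo the algebras $[P,P]=P\otimes P^*$ with $P\neq0$. We use two standard facts; see [VZ1] and [CF, Section 3].

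(A1) If $A$ is Azumaya, then $X\mapsto A\otimes X$ is an equivalence from $\mathcal C$ to the category of $A$-bimodules in $\mathcal C$. Here $A$ acts on the right through the braiding $X\otimes A\to A\otimes X$.

(A2) An algebra Morita equivalent in $\mathcal C$ to an Azumaya algebra is Azumaya and has the same class.

**2.2 Transparent objects.** An object $V\in\mathcal D$ is *transparent* if $\Phi_{X,V}\Phi_{V,X}=\mathrm{id}$ for all $X$. It generates a symmetric tensor subcategory $\mathcal S$. By Deligne's theorem [De], there is an exact faithful symmetric monoidal functor $\omega$ from $\mathcal S$ to super vector spaces over $\overline K$.

We call $Y\in\mathcal S$ *even* or *odd* if $\omega(Y)$ is purely even or purely odd. There are no nonzero morphisms between an even and an odd object. The symmetric algebra $S(Y)$ is finite exactly when $Y$ is odd, and then $\omega(S(Y))$ is an exterior algebra.

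**2.3 Notation.** A strand labelled by an object of $\mathcal S$ can be moved across any other strand, and overcrossings agree with undercrossings. We may therefore write morphisms with variables. Variables from $\mathcal S$ are permuted by means of $\Phi$, and the others keep their order. No signs appear, because they are contained in $\Phi$.

A form $b:V\otimes V\to I$ is regarded as a morphism $V\to V^*$, and $r:I\to V\otimes V$ as a morphism $V^*\to V$. We write these on the right: $\langle vb,w\rangle=b(v,w)$ and $vbr\in V$. We put $b^t(v,w)=b(w,v)$.

The words *symmetric* and *antisymmetric* refer to $\Phi$. For odd $V$ the functor $\omega$ interchanges their usual meanings.

**2.4 The category $\mathcal C(\mathcal D,V,r)$.** Let $V$ be transparent and odd, and let $r$ be symmetric. An object of $\mathcal C=\mathcal C(\mathcal D,V,r)$ is an object $X\in\mathcal D$ with a morphism $V\otimes X\to X$, $v\otimes x\mapsto\partial_vx$, such that $\partial_v\partial_w=\partial_w\partial_v$. On tensor products $\partial$ acts by the Leibniz rule.

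Let $r_{X,Y}\in\mathrm{End}(X\otimes Y)$ be given by the action of the first leg of $r$ on $X$ and the second on $Y$. It is nilpotent, since $S(V)$ is finite. The operators $\partial_v$ commute, so

$$\Phi^r_{X,Y}=\Phi_{X,Y}\circ\exp(\tfrac12\,r_{X,Y})$$

satisfies the hexagon axioms. The objects with $\partial=0$ form a braided subcategory, which we identify with $\mathcal D$.

We will often use the following computation. Let $1:I\to Z$ be a morphism in $\mathcal C$. Let $Y\in\mathcal S$ map to $Z$ in $\mathcal D$, in such a way that $\partial_wy=\langle yd,w\rangle1$ for some $d:Y\to V^*$. Only two terms of the exponential survive, and for $x$ in any object of $\mathcal C$,

$$\Phi^r(y\otimes x)=x\otimes y+\tfrac12\,\partial_{ydr}x\otimes1,\qquad \Phi^r(x\otimes y)=y\otimes x+\tfrac12\,1\otimes\partial_{ydr}x. \tag{2.1}$$

## 3. The group $J(V,r)$

The space of forms on $V$ is a finite dimensional associative algebra under $(b,b')\mapsto brb'$, with anti-involution $t$. After adjoining a unit, $J(V,r)$ becomes the set of elements $1+b$ with $(1+b)(1+b^t)=1$. So it is a group under $\circ$, and the inverse of $b$ is $b^t$. In particular

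$$b^t=-b(1+rb^t),\qquad b=-b^t(1+rb). \tag{3.1}$$

Suppose now that $V$ is semisimple. Write $V=V_1\oplus V_2$, where $V_1$ is the image of $r$. Then $r$ is a non-degenerate tensor on $V_1$. Let $O(V_1,r)$ be the group of automorphisms of $V_1$ in $\mathcal D$ that preserve the form $r^{-1}$. Let $\mathrm{Alt}(V_2)$ be the space of antisymmetric forms on $V_2$.

**Proposition 3.1.** *We have $J(V,r)\cong U\rtimes O(V_1,r)$, where $U$ consists of the pairs $(m,s)\in\mathrm{Hom}(V_2\otimes V_1,I)\times\mathrm{Alt}(V_2)$ with product*

$$(m,s)(m',s')=\big(m+m',\ s+s'+\tfrac12(m'rm^t-mrm'^{\,t})\big).$$

*The subgroup $\mathrm{Alt}(V_2)$ is central in $J(V,r)$.*

*Proof.* Write $b$ in blocks $b_{ij}$ and put $g=1+b_{11}r$. The defining equation is equivalent to

$$g\,r^{-1}g^t=r^{-1},\qquad b_{12}=-g\,b_{21}^t,\qquad b_{22}+b_{22}^t=-b_{21}\,r\,b_{21}^t .$$

The map $b\mapsto g$ is a group morphism to $O(V_1,r)$. It is split by the forms concentrated in the block $(1,1)$. An element of its kernel has $b_{21}=m$, $b_{12}=-m^t$ and $b_{22}=s-\frac12mrm^t$, with $m$ arbitrary and $s$ antisymmetric. Substituting in $b\circ b'$ gives the stated product. Finally, $br=0=rb$ for $b\in\mathrm{Alt}(V_2)$, so such a $b$ is central. ∎

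If $K$ is algebraically closed and $\mathcal D$ is semisimple, then $\mathcal S$ is a category of super representations of a finite group $\Gamma$. In that case $O(V_1,r)$ is the centralizer of $\Gamma$ in the symplectic group of $\omega(V_1)$. It is a product of symplectic, orthogonal and general linear groups.

## 4. The exact sequence

In this section $\mathcal C=\mathcal C(\mathcal D,V,r)$ and $\mathrm{Ext}^1_{\mathcal D}(V,I)=0$.

### 4.1 The map $\Upsilon$ assigning a form to an Azumaya algebra

**Lemma 4.1.** *Let $A$ be an Azumaya algebra in $\mathcal C$. There is a unique pair of morphisms $\xi:V\to A$ and $b:V\otimes V\to I$ in $\mathcal D$ such that*

$$\partial_w\xi_v=b(v,w)1,\qquad \xi_va-a\xi_v=\partial_{v(1+\frac12br)}\,a. \tag{4.1}$$

*The form $b$ belongs to $J(V,r)$.*

*Proof.* Give $V$ the zero action. Make $M=A\oplus(A\otimes V)$ into an $A$-bimodule, with the obvious left action and the right action

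$$(a,\ x\otimes v)\cdot z=(az+x\,\partial_vz,\ xz\otimes v).$$

This action is associative by the Leibniz rule. It is a morphism in $\mathcal C$ because the operators $\partial$ commute. We obtain an exact sequence of bimodules $0\to A\to M\to A\otimes V\to0$.

By (A1), it comes from an exact sequence $0\to I\to Y\to V\to0$ in $\mathcal C$. The latter splits in $\mathcal D$. Hence $Y=I\oplus V$, with $\partial_wv=-b(v,w)1$ for some form $b$. The isomorphism $A\otimes Y\to M$ restricts to a morphism $f:Y\to M$ in $\mathcal C$ of the form

$$f(1)=(1,0),\qquad f(v)=(-\xi_v,\ 1\otimes v).$$

Compatibility of $f$ with $\partial$ is the first equation in (4.1). By (2.1), right $A$-linearity of the isomorphism says that

$$f(v)\cdot a=a\cdot f(v)-\tfrac12\,\partial_{vbr}a\cdot f(1).$$

The first components give $-\xi_va+\partial_va=-a\xi_v-\frac12\partial_{vbr}a$, which is the second equation.

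Let $(\xi',b')$ be another solution, and put $\eta=\xi-\xi'$ and $e=b-b'$. Let $Y_e=I\oplus V$ with $\partial_wv=e(v,w)1$. Then $(1,\eta):Y_e\to A$ is a morphism in $\mathcal C$, and $\eta_va=a\eta_v+\frac12\partial_{ver}a$. By (2.1) it extends to a bimodule morphism $A\otimes Y_e\to A$. By (A1), $\eta$ factors through the unit of $A$. Since $V$ is odd, $\eta=0$, and so $e=0$.

Finally, take $a=\xi_w$ in (4.1). This gives

$$\xi_v\xi_w-\xi_w\xi_v=(b^t+\tfrac12brb^t)(v,w)\,1. \tag{4.2}$$

The left side is antisymmetric and $brb^t$ is symmetric. Therefore $b+b^t+brb^t=0$. ∎

We denote this form by $b_A$.

**Proposition 4.2.** *The assignment $[A]\mapsto b_A$ is a group morphism $\Upsilon:\mathrm{Br}(\mathcal C)\to J(V,r)$.*

*Proof.* Let $A$ and $A'$ be Azumaya algebras with pairs $(\xi,b)$ and $(\xi',b')$. In $A\otimes A'$ we have $(1\otimes x')(x\otimes1)=\Phi^r(x'\otimes x)$. So (2.1) gives

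$$[\xi_v\otimes1,\ 1\otimes x']=-\tfrac12\,1\otimes\partial_{vbr}x',\qquad [1\otimes\xi'_v,\ x\otimes1]=\tfrac12\,\partial_{vb'r}x\otimes1,$$

where the brackets are commutators as in (4.1). Put

$$\xi''_v=\xi_v\otimes1+1\otimes\xi'_{v(1+br)},\qquad b''=b+(1+br)b'=b\circ b'.$$

Then $\partial_w\xi''_v=b''(v,w)1$. The commutator with $\xi''_v$ acts on $A\otimes1$ as the derivative along

$$v(1+\tfrac12br)+\tfrac12\,v(1+br)b'r,$$

and on $1\otimes A'$ as the derivative along

$$-\tfrac12\,vbr+v(1+br)(1+\tfrac12b'r).$$

Both expressions equal $v(1+\frac12b''r)$. Both sides of the second equation in (4.1) are derivations, so that equation holds on all of $A\otimes A'$. By uniqueness, $b_{A\otimes A'}=b_A\circ b_{A'}$.

For $A=[P,P]$, let $\xi_v$ be the operator $\partial_v$ on $P$. Then $\partial_va=[\xi_v,a]$ and $\partial_w\xi_v=0$, so $b_A=0$. Hence $b_A$ depends only on the class of $A$. ∎

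### 4.2 The kernel of $\Upsilon$

An algebra with $\partial=0$ has the same morphisms $F$ and $G$ in $\mathcal C$ and in $\mathcal D$. It is therefore Azumaya in one category exactly when it is Azumaya in the other. For an algebra $A$ in $\mathcal C$, let $A^0$ be the same algebra with $\partial=0$.

**Proposition 4.3.** *The morphism $\mathrm{Br}(\mathcal D)\to\mathrm{Br}(\mathcal C)$ is injective, with image $\mathrm{Ker}\,\Upsilon$. More precisely, if $b_A=0$, then $A^0$ is Azumaya and $[A]=[A^0]$.*

*Proof.* If $\partial=0$ on $A$, then $(0,0)$ solves (4.1), so $b_A=0$. Suppose in addition that $A\cong[P,P]$ with $P\in\mathcal C$. The action of $V$ on $P$ is another solution of (4.1), so it is zero. Thus $P\in\mathcal D$, which proves injectivity.

Now let $A$ be Azumaya with $b_A=0$. Then $\partial_va=[\xi_v,a]$, and the $\xi_v$ commute by (4.2). Define objects $P$ and $P'$ of $\mathcal C$, both equal to $A$ in $\mathcal D$, by

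$$\partial_vp=\xi_vp,\qquad \partial_vp'=-p'\xi_v .$$

Multiplication makes $P$ an $A$-$A^0$-bimodule and $P'$ an $A^0$-$A$-bimodule in $\mathcal C$. It induces bimodule isomorphisms $P\otimes_{A^0}P'\cong A$ and $P'\otimes_AP\cong A^0$ in $\mathcal D$. These respect $\partial$, because $\partial_v(p\otimes p')$ is sent to $[\xi_v,pp']$ and $\partial_v(p'\otimes p)$ is sent to $0$. So $A$ and $A^0$ are Morita equivalent in $\mathcal C$, and (A2) applies. ∎

### 4.3 Surjectivity of $\Upsilon$

Let $Y\in\mathcal S$ be odd, $\kappa$ an antisymmetric form on $Y$, and $d:Y\to V^*$ a morphism. Let $A(Y,\kappa,d)$ be the quotient of the tensor algebra of $Y$ by the relations

$$yy'-y'y=\kappa(y,y').$$

The functor $\omega$ takes it to a Clifford algebra of dimension $2^{\dim\omega(Y)}$, and we call it a Clifford algebra too. The derivations $\partial_w$ with $\partial_wy=\langle yd,w\rangle1$ preserve the relations and commute. They make $A(Y,\kappa,d)$ an algebra in $\mathcal C$.

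**Lemma 4.4.** *If the form $\beta=\kappa-\frac12\,d\,r\,d^t$ on $Y$ is non-degenerate, then $A=A(Y,\kappa,d)$ is Azumaya in $\mathcal C$.*

*Proof.* The source and the target of $F$ lie in $\mathcal S$ and have the same dimension under $\omega$. It suffices to show that $\omega(F)$ is surjective. By (2.1),

$$F(y\otimes1)(x)=yx,\qquad F(1\otimes y)(x)=xy+\tfrac12\,\partial_{ydr}x .$$

The difference of these operators is the derivation of $A$ that sends $y'$ to $\beta(y,y')$. As $\beta$ is non-degenerate, the image of $\omega(F)$ contains the left multiplications by the generators and the contractions by all linear forms on $\omega(Y)$. These operators generate the full endomorphism algebra of a Clifford algebra. Hence $F$ is an isomorphism.

For $G$ the two operators are $x\mapsto xy$ and $x\mapsto yx+\frac12\partial_{ydr}x$. Their difference is the derivation given by the form $-\kappa-\frac12drd^t=\beta^t$. The same argument applies. ∎

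Let $b\in J(V,r)$. By (3.1), $b$ and $b^t$ have the same kernel as morphisms $V\to V^*$. Let $T_b$ be the quotient of $V$ by this kernel. Then $b$ and $b^t$ induce non-degenerate forms on $T_b$, and $b$ also induces a morphism $T_b\to V^*$. Define

$$A_b=A(T_b,\ \kappa_b,\ b),\qquad \kappa_b=\tfrac12(b^t-b).$$

**Proposition 4.5.** *The algebra $A_b$ is Azumaya and $\Upsilon[A_b]=b$.*

*Proof.* Since $brb^t=-b-b^t$, the form $\beta$ of Lemma 4.4 equals $b^t$. So $A_b$ is Azumaya.

Let $\xi_v$ be the image of $v$ in $T_b\subset A_b$. The first equation in (4.1) holds by definition. The second is an equality of derivations, so it can be checked on $a=\xi_w$. There it reads $\kappa_b=b^t+\frac12brb^t$, which is true. ∎

This proves that the sequence in Theorem 1.1 is exact.

### 4.4 The group law

By (2.1), the opposite of $A(Y,\kappa,d)$ in $\mathcal C$ is $A(Y,-\kappa,d)$. The same formula shows that the tensor product of $A(Y,\kappa,d)$ and $A(Y',\kappa',d')$ is the Clifford algebra on $Y\oplus Y'$ with the additional commutators

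$$[y,y']=-\tfrac12\,(d\,r\,d'^{\,t})(y,y'). \tag{4.3}$$

In both cases the stated generators satisfy the stated relations, and the dimensions agree under $\omega$.

Let $b,b'\in J(V,r)$ and $b''=b\circ b'$. Then $A_b\otimes A_{b'}\otimes\overline{A_{b''}}$ is the Clifford algebra on $T_b\oplus T_{b'}\oplus T_{b''}$ with form

$$\mu(b,b')=\frac12\begin{pmatrix} b^t-b&-b\,r\,b'^{\,t}&-b\,r\,b''^{\,t}\\ b'\,r\,b^t& b'^{\,t}-b'&-b'\,r\,b''^{\,t}\\ b''\,r\,b^t& b''\,r\,b'^{\,t}& b''-b''^{\,t}\end{pmatrix}. \tag{4.4}$$

Its class lies in $\mathrm{Ker}\,\Upsilon$. By Proposition 4.3, it equals the class $c(b,b')\in\mathrm{Br}(\mathcal D)$ of the same Clifford algebra with $\partial=0$. This gives the product formula in Theorem 1.1.

Finally, let $A$ be an algebra in $\mathcal D$. The double braiding of $A$ and $A_b$ is trivial, because $\partial=0$ on $A$ and the underlying object of $A_b$ is transparent in $\mathcal D$. So the braiding is an algebra isomorphism $A\otimes A_b\cong A_b\otimes A$. The proof of Theorem 1.1 is complete. ∎

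For the same reason $c(b,b')$ is central in $\mathrm{Br}(\mathcal C)$.

**Corollary 4.6.** *If $r=0$, then $\mathrm{Br}(\mathcal C)\cong\mathrm{Br}(\mathcal D)\times\mathrm{Alt}(V)$.*

*Proof.* Here $J(V,0)=\mathrm{Alt}(V)$. The forgetful functor $\mathcal C\to\mathcal D$ is braided, so it induces a retraction onto $\mathrm{Ker}\,\Upsilon$. ∎

## 5. Hopf algebras with the Chevalley property

We now prove Theorem 1.2. Put $\mathcal D={}_{H_0}\mathcal M$. The Hopf algebra $H_0$ is also cosemisimple [LR]. So its double is semisimple, and hence so is the center $\mathcal Z(\mathcal D)$, which is the category of Yetter-Drinfeld modules over $H_0$.

### 5.1 The graded Hopf algebra

The graded Hopf algebra associated to the powers of the radical is a biproduct $\mathrm{gr}\,H=B\times H_0$. Here $B$ is a connected graded Hopf algebra in $\mathcal Z(\mathcal D)$, generated by $V=B_1$.

**Lemma 5.1.** *The coaction of $H_0$ on $B$ is the one induced by $\mathcal R_0$. The object $V$ is transparent and odd in $\mathcal D$, and $B=S(V)$.*

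*Proof.* Taking leading terms in the axioms for $\mathcal R$ shows that $\mathcal R_0$ is an $\mathcal R$-matrix of $B\times H_0$. Let $x\in B$ and project the second factor of $\mathcal R_0\Delta(x)=\Delta^{op}(x)\mathcal R_0$ to $H_0$. We obtain

$$\mathcal R_0\,(x\otimes1)=(x_{[0]}\otimes x_{[-1]})\,\mathcal R_0 .$$

By the commutation rule in $B\times H_0$ and the formula for $(\Delta\otimes\mathrm{id})\mathcal R_0$, the left side equals $(\mathcal R_0^{(1)}\triangleright x\otimes\mathcal R_0^{(2)})\,\mathcal R_0$. This identifies the coaction, so $B$ is a Hopf algebra in $\mathcal D$.

Since $\mathcal R_0$ is an $\mathcal R$-matrix of the biproduct, the braiding of $\mathcal D$ is $B$-linear. Hence $B$ is transparent and cocommutative [CF, Propositions 6.2 and 3.13].

Under the functor $\omega$ of 2.2, $B$ becomes a connected cocommutative Hopf superalgebra. By the Milnor-Moore theorem it is the enveloping algebra of its primitive elements. It is finite dimensional, so this Lie superalgebra is purely odd, and hence abelian. As $V$ generates $B$, we get $B=S(V)$. ∎

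### 5.2 The monoidal structure

We use the main theorem of [AAM]. *Let $L$ be a finite dimensional Hopf algebra over $K$ whose coradical $L_0$ is a Hopf subalgebra, and let $N$ be its diagram. If the third Hochschild cohomology group of $N$ with trivial coefficients, computed in Yetter-Drinfeld modules over $L_0$, vanishes, then $L$ is a cocycle deformation of $E\times L_0$ for a connected braided bialgebra $E$ with $\mathrm{gr}\,E\cong N$.*

**Lemma 5.2.** *The tensor categories ${}_H\mathcal M$ and ${}_{B\times H_0}\mathcal M$ are equivalent.*

*Proof.* Take $L=H^*$, and identify Yetter-Drinfeld modules over $H_0^*$ and over $H_0$. Then $N=B^*\cong S(V^*)$. By the Koszul resolution and the semisimplicity of $\mathcal Z(\mathcal D)$, the cohomology group in question is $\mathrm{Hom}(\Lambda^3V^*,I)$. The exterior power is formed with $\Phi$ and is odd, so this group is zero.

Let $E$ be given by the theorem. Its object of primitives $P$ is isomorphic to $V^*$ and generates $E$, because the same holds in $\mathrm{gr}\,E$. The braiding of $P$ is involutive, so the commutator maps $P\otimes P$ to $P$. This is a morphism from an even object to an odd one, and so it vanishes. Hence $S(P)\to E$ is surjective, and it is bijective by dimension.

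Thus $H^*$ is a cocycle deformation of $(B\times H_0)^*$, which gives the equivalence. ∎

### 5.3 The braiding

Transport the braiding of ${}_H\mathcal M$ along this equivalence. We obtain an $\mathcal R$-matrix on $B\times H_0$. Its semisimple part defines a braided category equivalent to $({}_{H_0}\mathcal M,\mathcal R_0)$, and Lemma 5.1 applies to it.

We may therefore assume that ${}_H\mathcal M$ is the tensor category $\mathcal C$ of $S(V)$-modules in $\mathcal D$, and that its braiding $\Psi$ restricts to $\Phi$ on $\mathcal D$.

**Lemma 5.3.** *There is $s:I\to V\otimes V$ such that $\Psi=\Phi\circ\exp(s)$.*

*Proof.* The center of $\mathcal C$ is the category of Yetter-Drinfeld modules over $B$ in $\mathcal Z(\mathcal D)$ [Bs]. The braiding $\Psi$ is a monoidal section of the forgetful functor from this center to $\mathcal C$.

For $X\in\mathcal C$, consider the underlying object in $\mathcal Z(\mathcal D)$ of $(X,\Psi_{X,-})$. Its composition factors lie in the subcategory $\mathcal D\subset\mathcal Z(\mathcal D)$ defined by $\Phi$. Since $\mathcal Z(\mathcal D)$ is semisimple, the object itself lies in $\mathcal D$.

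The Hopf algebra $B$ is transparent, commutative and cocommutative. So a Yetter-Drinfeld module over $B$ in $\mathcal D$ is an object with commuting actions $\partial$ of $V$ and $\partial^*$ of $V^*$. The braiding of these modules is $\Phi\circ\exp(\sum_i\partial^{*i}\otimes\partial_i)$, where the sum denotes the coevaluation. Consequently $\Psi$ is given by operators $\partial^*_\varphi$, $\varphi\in V^*$, that are natural in $X$, commute with $\partial$, and satisfy the Leibniz rule.

We claim that $\partial^*=0$ on $\mathcal D$. For $Z\in\mathcal D$, the formulas

$$1\otimes z\mapsto z\otimes1,\qquad \varphi\otimes z\mapsto z\otimes\varphi+\partial^*_\varphi z\otimes1$$

define a half-braiding on $I\oplus V^*$. This is an extension of $V^*$ by $I$ in $\mathcal Z(\mathcal D)$, so it splits. As $\mathrm{Hom}(V^*,I)=0$, the only possible splitting is the given one. The claim follows.

On the regular module $B$, the operator $\partial^*_\varphi$ is $B$-linear. So it is multiplication by $f(\varphi)$ for a morphism $f:V^*\to B$. Every $X\in\mathcal C$ is a quotient of $B\otimes Z$ with $Z\in\mathcal D$. By naturality and the claim, $\partial^*_\varphi$ is the action of $f(\varphi)$ on every $X$.

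The Leibniz rule at $1\otimes1\in B\otimes B$ shows that $f(\varphi)$ is primitive. Thus $f$ maps $V^*$ to $V$, and it defines $s$. ∎

*Proof of Theorem 1.2.* For $u:I\to V\otimes V$, the operators $\exp(u_{X,Y})$ form a monoidal structure on the identity functor of $\mathcal C$. Transporting $\Psi$ along it changes $s$ by $\pm(u-u^t)$. So we can make $s$ symmetric. Putting $r=2s$ gives ${}_H\mathcal M\simeq\mathcal C(\mathcal D,V,r)$.

It remains to recover the triple. The category $\mathcal D$ consists of the semisimple objects of $\mathcal C$. The object $V$ represents the functor $\mathrm{Ext}^1_{\mathcal C}(I,-)$ on $\mathcal D$. The universal extension is $Y=I\oplus V$ with $\partial_w1=w$. The double braiding of $Y\otimes Y$ minus the identity is the composite

$$Y\otimes Y\to I\stackrel{r}{\longrightarrow}V\otimes V\to Y\otimes Y,$$

which determines $r$. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2 and Proposition 3.1, since $\mathcal D$ is semisimple.

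## 6. Applications

In this section, *symmetric* and *skew* have their usual meaning for matrices.

### 6.1 The known computations

A triangular Hopf algebra has $r=0$, as the double braiding is trivial. Corollary 4.6 then gives a direct product decomposition for every finite dimensional triangular Hopf algebra over $K$.

Next, let $H(n,d)$ be the Hopf algebras of [CF, Section 6.3], with $\mathcal R$-matrix $\mathcal R_s$. Here $H_0=K\mathbb Z_{2m}$, the object $V$ is a sum of characters with exponents $d_1,\dots,d_n$, and $r=0$. The space $\mathrm{Alt}(V)$ consists of the symmetric matrices $(b_{ij})$ with $b_{ij}=0$ unless $d_i+d_j\equiv0 \pmod{2m}$. This recovers [CF, Theorem 6.11], and with it the direct product decompositions of [VZ2], [CC1] and [CC2]. Corollary 1.3 also treats all the other $\mathcal R$-matrices of $H(n,d)$.

### 6.2 Examples

**(a)** Let $H=E(n)$ with an arbitrary $\mathcal R$-matrix, $n\ge1$. Then $\mathcal D$ is the category of super vector spaces and $r$ is a skew $n\times n$ matrix. Let its rank be $2k$ and put $l=n-2k$. We obtain

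$$1\to\mathrm{BW}(K)\to\mathrm{BM}(K,E(n),\mathcal R)\to U\rtimes\mathrm{Sp}_{2k}(K)\to1,$$

where $U$ is a central extension of the additive group of $l\times2k$ matrices by that of symmetric $l\times l$ matrices. For $k=l=1$, the group $U$ is the Heisenberg group.

**(b)** Let $K$ be algebraically closed. Let $H_0$ be the group algebra of the quaternion group, with the triangular structure given by its central involution. Let $V$ be the sum of $n$ copies of the two-dimensional irreducible representation, and let $r$ be non-degenerate. Then $J(V,r)=O_n(K)$.

**(c)** *The sequence need not split.* In (a), take $K=\mathbb R$, $n=2$ and $k=1$. Then $\mathrm{BW}(\mathbb R)=\mathbb Z_8$ is central in the Brauer group, and $J=\mathrm{SL}_2(\mathbb R)$.

Identify $V$ with $\mathbb C$, and choose $b$ so that $1+br$ is the rotation $g=e^{i\theta}$ with $\theta=\pi/4$. Then

$$\kappa_b=\tfrac12(g^{-1}-g)\,r^{-1},\qquad brb^t=(2-2\cos\theta)\,r^{-1}.$$

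By (4.3) and Proposition 4.3, $[A_b]^8$ is the class of the Clifford algebra of a real quadratic form on $\mathbb C^8$. Up to a nonzero real factor, this form is the hermitian form with matrix

$$\cot(\theta/2)\,\mathrm{Id}\pm iS,\qquad S_{jk}=\mathrm{sgn}(k-j).$$

The eigenvalues of $iS$ are $\cot\frac{(2j-1)\pi}{16}$ for $1\le j\le8$. So the matrix has seven positive eigenvalues and one negative one. The real form has signature $\pm12$, and therefore $[A_b]^8=4\in\mathbb Z_8$.

Every other lift of $b$ differs from $[A_b]$ by an element of $\mathbb Z_8$, so it has the same eighth power. Since $b$ has order $8$, the morphism $\Upsilon$ has no section.

### 6.3 An open problem

For algebraically closed $K$, the group $\mathrm{BM}(K,H_0,\mathcal R_0)$ is finite [ENO]. Under the Chevalley property, the Brauer group is then an extension of $J(V,r)$ by a finite group. The unipotent radical $U$ of $J(V,r)$ comes entirely from the degenerate part of $r$. For small quantum groups, which are factorizable, the Brauer group is reductive in the cases computed in [DEN]. This suggests the following question, which we leave open.

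**Problem 6.1.** Let $K$ be algebraically closed of characteristic zero. Is the identity component of $\mathrm{BM}(K,H,\mathcal R)$ reductive for every factorizable Hopf algebra $(H,\mathcal R)$?
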